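\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the quantization and entropy coding rates of jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aurzada, Dereich, Scheutzow, and Vormoor showed that the quantization error and the entropy coding error of a process with Poissonian jumps decay at different rates. We give a short, self-contained proof of the four bounds that make up this result. Both upper bounds come from one rounding lemma. Both lower bounds come from one non-asymptotic inequality, obtained by placing an auxiliary point after each jump and applying Fubini's theorem. Two of the original statements need a correction, as we show by examples.
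\end{abstract}

\noindent\emph{Key words:} Quantization; entropy coding; distortion rate function; jump process; interlacing

\section{Introduction and results}

\subsection{Statement of the problem}
This article concerns the accuracy with which a random step function $X$ can be described by $r$ nats. Fix a moment $s>0$ and a distortion measure $\rho_\DD$ on the path space, and consider the error
$$\bigl(\E\,\rho_\DD(X,\hat X)^s\bigr)^{1/s}$$
of a random path $\hat X$. Its infimum is called
\begin{itemize}
\item the \emph{quantization error} $D^{(q)}(r\,|\,X,s)$, if $\hat X$ may take at most $e^r$ values;
\item the \emph{entropy coding error} $D^{(e)}(r\,|\,X,s)$, if $\hat X$ is discrete with entropy $H(\hat X)\le r$;
\item the \emph{distortion rate function} $D(r\,|\,X,s)$, if the mutual information satisfies $I(X;\hat X)\le r$.
\end{itemize}
These quantities are non-decreasing in $s$, and $D\le D^{(e)}\le D^{(q)}$.

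The main result of Aurzada, Dereich, Scheutzow, and Vormoor \cite{ADSV}, which extends the thesis \cite{Vor}, is that for a large class of jump processes $-\log D^{(q)}$ is of order $\sqrt{r\log r}$, while $-\log D^{(e)}$ is of order $r$. It consists of two upper and two lower bounds: Theorems 1, 2, 4, and 7 of the arXiv version, to which all our references point. We prove these four bounds using no result of \cite{ADSV}. The variants given there for normed spaces and for absolutely continuous increments are not treated.

\subsection{Some notation and the model}
Let $E$ be a measurable space and let $\rho:E\times E\to[0,\infty[$ be measurable, symmetric, and zero exactly on the diagonal. Put $w:=\sup\rho$. The covering number $N(E,\rho,\eps)$ is the least size of an $\eps$-net, that is, of a set containing for each $x\in E$ a point $x'$ with $\rho(x,x')\le\eps$.

The process $X$ takes values in the space $\DD$ of right-continuous step functions $[0,1[\,\to E$ with finitely many jumps, equipped with the cylinder $\sigma$-field and with
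$$\rho_\DD(f,g):=\int_0^1\rho(f(t),g(t))\dd t .$$
It has $N_X$ jumps, at positions $Y_1<\dots<Y_{N_X}$. With $Y_0:=0$, their moduli are $Z_i:=\rho(X(Y_{i-1}),X(Y_i))$.

For $0\le y_1\le\dots\le y_k<1$ and $a=(a_0,\dots,a_k)\in E^{k+1}$, let $x_{y,a}$ be the path $t\mapsto a_{\#\{i\,:\,y_i\le t\}}$. The simplex $\Delta_k:=\{0<y_1<\dots<y_k<1\}$ has volume $1/k!$. As $r\to\infty$, we write $f\lesssim g$ (or $g\gtrsim f$) for $\limsup f/g\le1$, $f\sim g$ for $f/g\to1$, and $f\approx g$ if $f/g$ stays between two positive constants.

We state the results in Sections \ref{s:up} and \ref{s:low} and compare the methods in Section \ref{s:rel}. The proofs are in Sections \ref{s:pup} and \ref{s:plow}. Section \ref{s:ex}, which the proofs do not use, justifies the two corrections.

\subsection{Upper bounds}\label{s:up}
Here $\rho$ need not be a metric. We assume only that $w<\infty$ and that, for some $\lambda>0$ and $K\ge1$,
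\begin{equation}\label{e:dom}
\PP(N_X=k)\le Kp_k,\qquad p_k:=e^{-\lambda}\lambda^k/k!,\qquad k\ge0 .
\end{equation}

\begin{thm}\label{t:uq}
If $\gamma:=\limsup_{\eps\to0}\log N(E,\rho,\eps)/\log(1/\eps)$ is finite, then
$$-\log D^{(q)}(r\,|\,X,s)\gtrsim\sqrt{\frac{2}{s(1+\gamma)}\,r\log r}.$$
\end{thm}

\begin{thm}\label{t:ue}
Let $\Lambda:=\min(1,\lambda)$ and $r\ge\log(17(1+1/\lambda))$.
\begin{enumerate}
\item[(a)] If $q:=N(E,\rho,e^{-r})$ is finite, then, with $C_s$ depending only on $s$,
$$D^{(e)}\bigl(K(\lambda r+(\lambda+1)\log q)\,\big|\,X,s\bigr)\le C_s\bigl(1+w\Lambda^{1/s-1}\bigr)K^{1/s}e^{-r}.$$
\item[(b)] If $E$ consists of $q$ points, then
$$D^{(e)}\bigl(K(\lambda r+(\lambda+1)\log q)\,\big|\,X,s\bigr)\le 4K^{1/s}w\Lambda^{1/s-1}e^{-r}.$$
\end{enumerate}
\end{thm}

Theorem \ref{t:uq} is \cite[Theorem 1]{ADSV}. Theorem \ref{t:ue} is \cite[Theorem 2]{ADSV}, with the same constants if $\lambda\ge1$. For $\lambda<1$, that paper has $1$ in (a) and $\lambda^{1/s}$ in (b) in place of our $\lambda^{1/s-1}$. Our (a) is still at least as strong when $s\le1$. In the other cases the printed constants fail for small $\lambda$, because the cost of transmitting $N_X$ was not counted. Example \ref{x:lambda} shows that $\lambda^{1/s-1}$ is the correct order.

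\subsection{Lower bounds}\label{s:low}
Now let $\rho$ be a metric, let the jump positions form a Poisson point process of intensity $\lambda$, and assume:
\begin{enumerate}
\item[(*)] Given $N_X=k$, the positions $(Y_1,\dots,Y_k)$ and the values $(X(Y_0),\dots,X(Y_k))$ are independent.
\end{enumerate}

\begin{thm}\label{t:lq}
Suppose that there are $\eps_0,\delta_0>0$ such that
\begin{equation}\label{e:joint}
\PP(Z_1,\dots,Z_k\ge\eps_0\,|\,N_X=k)\ge\delta_0^k,\qquad k\ge1 .
\end{equation}
Then
$$-\log D^{(q)}(r\,|\,X,s)\lesssim\sqrt{\frac2s\,r\log r}.$$
\end{thm}

Condition (\ref{e:joint}) holds for finite $E$ and for compound Poisson processes. It is the condition used in the proof of \cite[Theorem 4]{ADSV}. The statement there asks only that $\PP(Z_i>\eps_0\,|\,N_X=k)\ge\delta_0$ for each $i$. For dependent moduli this does not suffice, see Example \ref{x:marg}.

\begin{thm}\label{t:le}
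Suppose that a.s.\ all $Z_i\ge\eps_0>0$. Put $\sigma:=\min(s,1)$ and $c_s:=(2e^2\,\Gamma(1+1/\sigma))^{-1}$. Then, for all $s>0$ and $r\ge0$,
$$D^{(e)}(r\,|\,X,s)\ge D(r\,|\,X,s)\ge c_s\,\eps_0\Bigl(\frac{\lambda}{1+\lambda}\Bigr)^{1/\sigma}e^{-r/\lambda}.$$
\end{thm}

For $s\ge1$ the right-hand side is at least $\eps_0\min(1,\lambda)e^{-r/\lambda}/(4e^2)$. This gives \cite[Theorem 7]{ADSV}, including its version for $D$, which was proved there for $s\ge1$ and large $r$. Combining the four theorems, we obtain the two distinct rates.

\begin{cor}
In the setting of this subsection, let $E$ be finite. Then, for every $s>0$,
$$-\log D^{(q)}(r\,|\,X,s)\sim\sqrt{\frac2s\,r\log r}\qquad\text{and}\qquad D^{(e)}(r\,|\,X,s)\approx e^{-r/\lambda}.$$
\end{cor}

\subsection{Relation to earlier work}\label{s:rel}
The main simplification is in the lower bounds. In \cite{ADSV}, the bound for $D^{(q)}$ has its own small ball argument. The bound for $D^{(e)}$ uses a random dyadic tree, conditional medians, a maximum entropy lemma, a rate allocation problem, and a computer algebra evaluation of the constant. Here Lemma \ref{l:inter} and Jensen's inequality replace all of these. In the upper bounds, one lemma replaces four, and maximizing a parabola replaces de Bruijn's Tauberian theorem.

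Several ingredients are known. From \cite{ADSV} we keep the separate rounding of positions and values, the use of the triangle inequality at a single jump, the role of expected logarithms of spacings, and the conditioning on about $\sqrt{2sr/\log r}$ jumps. A time resolution inversely proportional to the number of jumps is also used in \cite{AD}. An earlier upper bound on the scale $\sqrt{r\log r}$ for compound Poisson processes is in \cite{LP}.

Inequality (\ref{e:dual}) below is the easy half of the dual formula for the rate distortion function, see Csisz\'ar \cite{Csi}. Koliander, Schuhmacher, and Hlawatsch \cite{KSH} applied that formula to point processes under a different distortion. Integrating over two interlacing sequences in both orders is familiar from Anderson's evaluation of the Selberg integral \cite{And}. We know of no earlier use of it for the present problem.

\section{Upper bounds}\label{s:pup}
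We begin with the rounding lemma. As usual, $0^0=1$ and $0\log0=0$.

\begin{lem}\label{l:round}
Let $E$ have an $\eps$-net of $q$ points, where $\eps\ge0$, and let $k\ge0$ and $m\ge1$ be integers. There is a codebook $\CC_k\subset\DD$ of size at most
$$n_k:=q^{k+1}\frac{((m+1)k)^k}{k!}\le\bigl(e(m+1)q\bigr)^{k+1}$$
that approximates every path with at most $k$ jumps with distortion at most $\eps+\frac{w}{2m}\ind_{\{k\ge1\}}$.
\end{lem}

\begin{proof}
For $k=0$, take the constant paths with values in the net. For $k\ge1$, write the path as $x_{y,a}$ with $k$ positions, adding dummy positions at $0$ if necessary. Divide $[0,1[$ into $mk$ equal cells. Move each $y_i$ to the midpoint of its cell and each $a_i$ to an $\eps$-close point of the net. The positions remain ordered, so there are at most $q^{k+1}\binom{mk+k-1}{k}\le n_k$ outcomes. The pointwise distortion is at most $\eps$ outside $k$ intervals of length at most $1/(2mk)$, and at most $w$ on them.
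\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uq}]
The idea is to let the tolerated error grow geometrically with the number of jumps. Fix $c'>c>1+\gamma$. There is an $A\ge1$ with $e(m+1)N(E,\rho,1/m)\le Am^c$ for all $m\ge1$. For large $r$ put
$$\theta:=\frac{\log r}{2s},\qquad L:=2\sqrt{\theta r/c'},\qquad \ell_k:=L-\theta(k+1).$$
For each $k$ with $\ell_k>0$, take $\CC_k$ from Lemma \ref{l:round} with $m=\lceil e^{\ell_k}\rceil\le2e^{\ell_k}$ and $\eps=1/m$. Let $\CC$ be the union of these codebooks. The indices involved satisfy $k+1<L/\theta=O(\sqrt r)$ and $(k+1)\ell_k\le L^2/(4\theta)=r/c'$. Hence, for large $r$,
$$\log\#\CC\le\log\frac L\theta+\frac L\theta\log(2^cA)+\frac{c}{c'}\,r\le r .$$

A path with $k$ jumps is approximated by $\CC$ with distortion at most $(1+w)e^{-\ell_k}$. This is also true if $\ell_k\le0$, because $\rho_\DD\le w$. Since $e^{s\theta}=\sqrt r$, condition (\ref{e:dom}) gives
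$$D^{(q)}(r\,|\,X,s)^s\le(1+w)^se^{-sL}\,\E e^{s\theta(N_X+1)}\le K(1+w)^s\sqrt r\,e^{\lambda\sqrt r-sL}.$$
Thus $-\log D^{(q)}(r\,|\,X,s)\ge L-O(\sqrt r)$, where $L=\sqrt{2r\log r/(sc')}$. Finally, $c'>1+\gamma$ was arbitrary.
\end{proof}

Let $V\ge0$ be a random variable with mean $\mu\in\,]0,\infty[$. Jensen's inequality for the probability measure $(V/\mu)\dd\PP$ shows that
\begin{equation}\label{e:jen}
\E[V\log V]\le\mu\log(\E V^2/\mu).
\end{equation}
If $V$ is Poisson distributed with mean $\lambda$, the right-hand side is $\lambda\log(1+\lambda)$.

\begin{proof}[Proof of Theorem \ref{t:ue}]
Take $\eps=e^{-r}$ for (a) and $\eps=0$ for (b). Put $u:=e^r\lambda/(1+\lambda)\ge17$ and $m:=\lfloor u/e\rfloor-1\ge u/4$. Let $\hat X$ be a best approximation to $X$ in the codebook $\CC_{N_X}$ of Lemma \ref{l:round}. Then
$$\rho_\DD(X,\hat X)\le\eps+\frac{4w}{\Lambda}\,e^{-r}\,\ind_{\{N_X\ge1\}} .$$
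By (\ref{e:dom}) we have $\PP(N_X\ge1)\le K\Lambda$, and both error bounds follow.

It remains to bound the entropy. Let $V$ be Poisson distributed with mean $\lambda$. We use Gibbs' inequality $H(N_X)\le-\E\log p_{N_X}$, then (\ref{e:dom}) together with $n_k/p_k\ge1$, and then (\ref{e:jen}):
\begin{align*}
H(\hat X)&\le H(N_X)+\E\log n_{N_X}\le\E\log\frac{n_{N_X}}{p_{N_X}}\le K\,\E\log\frac{n_V}{p_V}\\
&=K\,\E\Bigl[\lambda+(V+1)\log q+V\log\frac{(m+1)V}{\lambda}\Bigr]\\
&\le K\Bigl((\lambda+1)\log q+\lambda\log\frac{e(m+1)(1+\lambda)}{\lambda}\Bigr).
\end{align*}
The last logarithm is at most $r$, by the choice of $m$.
\end{proof}

\section{Lower bounds}\label{s:plow}
In this section $\rho$ is a metric. The obstacle is that nearby jumps can cancel. For instance, a $\{0,1\}$-valued path with two uniformly placed jumps is $\delta$-close to a constant with probability of order $\delta$, not $\delta^2$. We discount such configurations by the weight
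$$G(y):=\prod_{i=1}^k(y_{i+1}-y_i),\qquad y\in\Delta_k,\quad y_{k+1}:=1 .$$
This weight is the volume of the set of ways to separate the jumps, and once they are separated the problem factorizes. On a first reading one may take $s=1$.

\begin{lem}\label{l:inter}
Let $0<s\le1$, $k\ge1$, and $a\in E^{k+1}$ with $\rho(a_{i-1},a_i)\ge\eps_0$ for all $i$. Let $Y$ be uniform on $\Delta_k$ and put $b:=2\Gamma(1+1/s)/\eps_0$. Then, for all $f\in\DD$ and $\delta>0$,
$$\E\Bigl[G(Y)\,e^{-(\rho_\DD(x_{Y,a},f)/\delta)^s}\Bigr]\le\bigl(b\,\delta\,k^{1/s-1}\bigr)^k .$$
\end{lem}

\begin{proof}
The number $G(y)$ is the volume of the set of $t\in\Delta_k$ with $y_1<t_1<y_2<\dots<y_k<t_k$. Put $t_0:=0$. By Fubini's theorem the expectation equals
\begin{equation}\label{e:fub}
k!\int_{\Delta_k}\Bigl(\int_{\prod_i]t_{i-1},t_i[}e^{-(\rho_\DD(x_{y,a},f)/\delta)^s}\dd y\Bigr)\dd t .
\end{equation}
Fix $t$. The contribution of $]t_{i-1},t_i[$ to $\rho_\DD(x_{y,a},f)$ depends on $y_i$ only. It is
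$$\varphi_i(y_i):=\int_{t_{i-1}}^{y_i}\rho(a_{i-1},f(u))\dd u+\int_{y_i}^{t_i}\rho(a_i,f(u))\dd u .$$
For $z<z'$ in this interval, the triangle inequality gives
$$\varphi_i(z)+\varphi_i(z')\ge\int_z^{z'}\bigl(\rho(a_i,f(u))+\rho(a_{i-1},f(u))\bigr)\dd u\ge\eps_0(z'-z).$$
So the set $\{\varphi_i\le v\}$ has diameter, and hence Lebesgue measure, at most $2v/\eps_0$. With $\eta:=\delta k^{1/s-1}$ we obtain
$$\int_{t_{i-1}}^{t_i}e^{-(\varphi_i(z)/\eta)^s}\dd z=\int_0^\infty e^{-v}\,\bigl|\{\varphi_i\le\eta v^{1/s}\}\bigr|\dd v\le b\eta .$$
By the concavity of $v\mapsto v^s$,
$$\Bigl(\frac{\rho_\DD(x_{y,a},f)}{\delta}\Bigr)^s\ge\Bigl(\sum_{i=1}^k\frac{\varphi_i(y_i)}{\delta}\Bigr)^s\ge\sum_{i=1}^k\Bigl(\frac{\varphi_i(y_i)}{\eta}\Bigr)^s .$$
Therefore the inner integral in (\ref{e:fub}) is at most $(b\eta)^k$. Since $\Delta_k$ has volume $1/k!$, the lemma follows.
\end{proof}

The next inequality allows an arbitrary law for the number of jumps. This is why it yields both lower bounds.

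\begin{prop}\label{p:main}
Assume that a.s.\ all $Z_i\ge\eps_0$ and that, given $N_X=k$ and the values $X(Y_0),\dots,X(Y_k)$, the vector $Y$ of jump positions is uniform on $\Delta_k$. Let $\mu:=\E N_X>0$ and $\E N_X^2<\infty$. Then, for $s>0$ and $r\ge0$, with $\sigma$ and $c_s$ as in Theorem \ref{t:le},
$$D(r\,|\,X,s)\ge c_s\,\eps_0\Bigl(\frac{\mu^2}{\E N_X^2}\Bigr)^{1/\sigma}e^{-r/\mu}.$$
\end{prop}

\begin{proof}
By monotonicity in $s$ we may assume $s\le1$. Let $I(X;\hat X)\le r$, and let $d>0$ satisfy $\E\rho_\DD(X,\hat X)^s\le d^s$. Put $\delta:=d\mu^{-1/s}$ and
$$\psi(X,f):=\frac{G(Y)}{(b\,\delta\,N_X^{1/s-1})^{N_X}}\;e^{-(\rho_\DD(X,f)/\delta)^s},$$
where the fraction is read as $1$ if $N_X=0$. Conditioning on $N_X$ and the values, we get from Lemma \ref{l:inter} that $\E\psi(X,f)\le1$ for every $f\in\DD$. Let $h$ be the density of $\PP_{X,\hat X}$ with respect to $\PP_X\otimes\PP_{\hat X}$, so that $I(X;\hat X)=\E\log h(X,\hat X)$. By Jensen's inequality,
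\begin{equation}\label{e:dual}
\E\log\psi(X,\hat X)-r\le\log\E\frac{\psi(X,\hat X)}{h(X,\hat X)}\le\log\int\E\psi(X,f)\dd\PP_{\hat X}(f)\le0 .
\end{equation}

Given $N_X=k\ge1$, each factor of $G(Y)$ exceeds $u\in[0,1]$ with probability $(1-u)^k\ge1-ku$. It thus stochastically dominates a uniform variable on $[0,1/k]$, and so $\E[\log G(Y)\,|\,N_X=k]\ge-k\log(ek)$. We insert this into (\ref{e:dual}) and use $(d/\delta)^s=\mu$ and (\ref{e:jen}):
$$r\ge-\mu\log(eb\delta)-\frac1s\,\E[N_X\log N_X]-\mu\ge-\mu\log\Bigl(e^2\,b\,d\,\Bigl(\frac{\E N_X^2}{\mu^2}\Bigr)^{1/s}\Bigr).$$
Solving for $d$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lq}]
The event $B_k:=\{N_X=k,\ Z_1,\dots,Z_k\ge\eps_0\}$ is determined by $N_X$ and the values. By (*) and the Poisson assumption, Proposition \ref{p:main} applies to $X$ conditioned on $B_k$, which has exactly $k$ jumps. Every codebook of size at most $e^r$ therefore has conditional error at least $c_s\eps_0e^{-r/k}$. By (\ref{e:joint}), $\PP(B_k)\ge e^{-\lambda}(\lambda\delta_0/k)^k$. Hence
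$$-\log D^{(q)}(r\,|\,X,s)\le-\log\bigl(\PP(B_k)^{1/s}c_s\eps_0e^{-r/k}\bigr)\le\frac{k\log k}{s}+\frac rk+O(k).$$
For $k=\lfloor\sqrt{2sr/\log r}\rfloor$, each of the first two terms is asymptotic to $\sqrt{r\log r/(2s)}$, and the third is of smaller order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:le}]
Apply Proposition \ref{p:main} to $X$ itself, with $\mu=\lambda$ and $\E N_X^2=\lambda(1+\lambda)$.
\end{proof}

\section{Necessity of the two corrections}\label{s:ex}
The first example shows that the factor $\lambda^{1/s-1}$ in Theorem \ref{t:ue} cannot be improved as $\lambda\to0$.

\begin{exa}\label{x:lambda}
Let $E=\{0,1\}$ with the usual metric. Let $X(0)$ be a fair coin, and let $X$ change its value at the points of an independent Poisson process of intensity $\lambda$. Thus $K=w=1$ and $q=2$. We claim that
\begin{equation}\label{e:claim}
\liminf_{r\to\infty}\,e^r\,D^{(e)}\bigl(\lambda r+(\lambda+1)\log2\,\big|\,X,s\bigr)\ge c_s(1+\lambda)^{-1/s}\lambda^{1/s-1}.
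\end{equation}
Choose admissible $\hat X_r$ that are optimal up to a factor $1+o(1)$, and put $W:=(X(0),N_X)$. By Theorem \ref{t:ue}, $\hat X_r\to X$ in probability in $L^1[0,1]$. Relative entropy on a Polish space is jointly lower semicontinuous under weak convergence \cite{Pos}. Therefore
$$\liminf_{r\to\infty}I(W;\hat X_r)\ge I(W;X)=H(W)\ge\log2+\lambda-\lambda\log\lambda .$$
Let $J=J(W)$ be the mutual information of $X$ and $\hat X_r$ under the conditional law given $W$. By the chain rule and $\log2<1$, for large $r$,
$$\E J=I(X;\hat X_r)-I(W;\hat X_r)\le\lambda(r+\log\lambda).$$
Apply Proposition \ref{p:main} given $W$, then Jensen's inequality for $(N_X/\lambda)\dd\PP$, and then (\ref{e:jen}):
\begin{align*}
c_s^{-s}\,\E\rho_\DD(X,\hat X_r)^s&\ge\E\bigl[\ind_{\{N_X\ge1\}}e^{-sJ/N_X}\bigr]\\
&\ge\lambda\exp\Bigl(-\frac{\E[N_X\log N_X]+s\,\E J}{\lambda}\Bigr)\ge\frac{\lambda^{1-s}}{1+\lambda}\,e^{-sr}.
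\end{align*}
This proves (\ref{e:claim}).
\end{exa}

The second example shows that (\ref{e:joint}) cannot be replaced by a condition on the individual moduli.

\begin{exa}\label{x:marg}
Take a Poisson process of intensity $\lambda$ on $[0,1[$, with $M$ points. Assign the points alternately to two $\{0,1\}$-valued processes $U$ and $U'$, an independent fair coin deciding which gets the first. Both start at $0$ and change value at their own points. Put $X:=U+e^{-M^3}U'$, with values in $E=[0,2]$. Then (*) holds, and $\PP(Z_i>1/2\,|\,N_X=k)=1/2$ for all $i\le k$.

Since $N_U\le(M+1)/2$, we have $\E r^{N_U+1}\le r^{3/2}e^{\lambda\sqrt r}$. The proof of Theorem \ref{t:uq} therefore applies to $U$ with $\gamma=0$ and the doubled value $\theta=(\log r)/s$. It gives
$$-\log D^{(q)}(r\,|\,U,s)\gtrsim2\sqrt{(r\log r)/s}.$$
If $M>r^{1/4}$, then $\rho_\DD(X,U)\le\exp(-r^{3/4})$. If $M\le k:=\lfloor r^{1/4}\rfloor$, then $X$ takes its values in a fixed set of $O(k)$ points. Apply Lemma \ref{l:round} to this set with $\eps=0$ and $m=\lceil\exp(r^{2/3})\rceil$. It covers these paths by $\exp(O(r^{11/12}))$ codewords, with distortion at most $\exp(-r^{2/3})$. Adding them to the codebook for $U$, we get
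$$-\log D^{(q)}(r\,|\,X,s)\gtrsim2\sqrt{(r\log r)/s}.$$
So the conclusion of Theorem \ref{t:lq} fails for $X$.
\end{exa}

\end{document}
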